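\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{enumerate}
\usepackage[DIV=12]{typearea}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Pw}{\mathbb{P}_w}
\newcommand{\Ew}{\mathbb{E}_w}
\newcommand{\Ps}{\mathbb{P}_\sigma}
\newcommand{\Es}{\mathbb{E}_\sigma}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Optimal quenched central limit theorem]{Optimal Moments and Rates for the Quenched\\ Central Limit Theorem in a Corner Growth Setting}
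\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy of a uniformly chosen point-to-point directed path in an independent environment on the square lattice. Gromoll, Meckes and Petrov proved an almost sure central limit theorem for it under moments of order greater than $12$. We prove an almost sure invariance principle under moments of any order greater than $2$, and for identically distributed weights we show that finite variance is necessary and sufficient. We also show that the exact rate of convergence is $N^{-1/4}$, with a Gaussian limit for the error and a law of the iterated logarithm. The proofs use a martingale inequality, a chaos expansion, and path counting.
\end{abstract}

\maketitle

\section{Introduction and main results}

Assign independent random weights to the squares of the quadrant, and call the total weight of an up-right path its energy. Among the paths with a given endpoint, the largest energy is the passage time of the corner growth model, and the sum of the exponentiated energies is the partition function of a directed polymer. Gromoll, Meckes and Petrov \cite{GMP} looked at the bulk of the same family. They showed that in almost every environment the histogram of the energies becomes Gaussian, provided that the weights have bounded moments of some order $\pp>12$.

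In this paper we find the optimal hypothesis for their theorem, and strengthen its conclusion to an invariance principle. For identically distributed weights, the only obstruction to almost sure convergence turns out to be the weight of the last square, which every path must visit. We also find the exact size of the error, which comes from a random shift of the whole histogram. We first fix notation, then state the results, and then compare them with earlier work.

\subsection{Up-right paths in a random environment}

The environment is a family $w=(w_a)_{a\in\mathbb{Z}_{\ge1}^2}$ of independent real random variables, with law $\Pw$. Unless stated otherwise we assume that
\begin{equation}\label{standing}
\Ew w_a=0,\qquad \Ew w_a^2=1,\qquad \text{the family $(w_a^2)$ is uniformly integrable.}
\end{equation}
Put $\tau(x):=\sup_a\Pw(|w_a|>x)$. Some statements use the moment condition of \cite{GMP},
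\begin{equation}\label{moment}
\Ew|w_a|^{\pp}\le\mathsf{K}\qquad\text{for all }a.
\end{equation}

For an endpoint $z=(M,N)$ let $m=m_z:=M+N-1$. An up-right path to $z$ is a sequence $\sigma=(a_0,\dots,a_{m-1})$ with $a_0=(1,1)$, $a_{m-1}=z$, and steps $(1,0)$ or $(0,1)$. We choose $\sigma$ uniformly and independently of $w$, and write $\Ps,\Es$ for its law and expectation. Define $X_z\in C[0,1]$ by
\begin{equation}\label{process}
X_z(k/m):=\frac1{\sqrt m}\sum_{l<k}w_{a_l},\qquad k=0,\dots,m,
\end{equation}
and linear interpolation. Thus $X_z(1)$ is the normalized energy. With $\Phi$ and $\varphi$ the standard normal distribution function and density, let
\[
F_z(x):=\Ps\bigl(X_z(1)\le x\bigr),\qquad
\Delta_z:=\sup_x|F_z(x)-\Phi(x)|,\qquad h_z:=\Es X_z(1).
\]
These are functions of the environment, and the quenched central limit theorem says that $\Delta_z\to0$. We write $X_z\Rightarrow B$ if the law of $X_z$ under $\Ps$ converges weakly in $C[0,1]$ to that of standard Brownian motion. This implies $\Delta_z\to0$.

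\subsection{Quenched limit theorems}

Fix $\xi>0$ and let $z_N:=(\lfloor\xi N\rfloor,N)$. We abbreviate the subscript $z_N$ to $N$.

\begin{theorem}\label{thm:main}
If $\int_0^\infty x\,\tau(x)\,dx<\infty$, then $\Pw$-almost surely $X_N\Rightarrow B$. In particular, $\Pw$-almost surely,
\[
\frac1{\sqrt{M+N-1}}\sum_{a\in\sigma}w_a\xrightarrow{\ \mathscr{D}\ }\mathscr{N}(0,1),\qquad M=\lfloor\xi N\rfloor,\quad N\to\infty.
\]
The hypothesis holds if \eqref{moment} holds for some $\pp>2$, and also if the weights are identically distributed.

Conversely, if the weights are i.i.d.\ with an arbitrary distribution and $\Delta_N\to0$ almost surely, then they have mean $0$ and variance $1$.
\end{theorem}

The same hypothesis covers the two other path families of \cite{GMP}, where $\pp>12$ was also required.

\begin{corollary}\label{cor:constrained}
The first assertion of Theorem \ref{thm:main} also holds when $\sigma$ is uniform among
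\begin{enumerate}[\rm(a)]
\item the paths to $z_N$ through the points $(\lfloor\xi_iN\rfloor,\lfloor\zeta_iN\rfloor)$, for fixed $0<\xi_1<\dots<\xi_\ell<\xi$ and $0<\zeta_1<\dots<\zeta_\ell<1$;
\item the paths to $(N,N)$ that avoid the hole $\{(i,j)\colon\max(|i-N/2|,|j-N/2|)<\lfloor\beta N\rfloor/2\}$, for fixed $\beta\in(0,1)$.
\end{enumerate}
\end{corollary}

The ray may be replaced by any set of endpoints in a cone $\mathcal{C}_\Lambda:=\{(M,N)\colon\Lambda^{-1}\le M/N\le\Lambda\}$, $\Lambda>1$. For i.i.d.\ weights the next theorem is an exact criterion.

\begin{theorem}\label{thm:cone}
Let $\cE\subseteq\mathcal{C}_\Lambda$ be infinite, and let $z\to\infty$ in $\cE$. Then $\Delta_z\to0$ in probability. Moreover:
\begin{enumerate}[\rm(a)]
\item if $\sum_{z\in\cE}\tau(\varepsilon\sqrt{m_z})<\infty$ for every $\varepsilon>0$, then almost surely $X_z\Rightarrow B$;
\item if $\sum_{z\in\cE}\Pw(|w_z|>\varepsilon\sqrt{m_z})=\infty$ for some $\varepsilon>0$, then almost surely $\limsup\Delta_z>0$.
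\end{enumerate}
In particular, for i.i.d.\ weights, $\Delta_z\to0$ almost surely in the whole cone if and only if $\Ew w_a^4<\infty$.
\end{theorem}

Our last result describes the error. Let
\[
\kappa:=\Bigl(\frac{\pi(1+\xi)}{4\xi}\Bigr)^{1/4},\qquad \nu:=\min(\pp-2,1),
\]
and let $Z$ be a standard normal variable.

\begin{theorem}\label{thm:rate}
Assume \eqref{moment} with $\pp>2$.
\begin{enumerate}[\rm(a)]
\item We have $N^{1/4}h_N\to\kappa Z$ in distribution under $\Pw$, and
\[
\Ew\sup_x\bigl|F_N(x)-\Phi(x)+h_N\varphi(x)\bigr|=O(N^{-\nu/2}).
\]
\item If $\pp>5/2$, then $N^{1/4}\Delta_N\to\kappa|Z|/\sqrt{2\pi}$ in distribution, and $\Ew\Delta_N\sim\frac{\kappa}{\pi}N^{-1/4}$.
\item If $\pp>4$, then $\Pw$-almost surely
\[
\limsup_{N\to\infty}\frac{N^{1/4}\Delta_N}{\sqrt{\log\log N}}=\Bigl(\frac{1+\xi}{4\pi\xi}\Bigr)^{1/4}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:sharp}
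For weights that are not identically distributed, the conditions $\pp>2$ in Theorem \ref{thm:main} and $\pp>4$ in Theorem \ref{thm:rate}(c) cannot be relaxed to $\pp=2$ and $\pp=4$. Examples are given in Section \ref{sub:examples}.
\end{remark}

\subsection{Relation to earlier work and other models}

The proof in \cite{GMP} truncates all the weights and applies Talagrand's inequality to convex test functions. Grzybowski \cite{Grz} extended that method to certain dependent and stable environments. For independent weights of unit variance he obtained convergence in probability for $\pp>8$ and almost sure convergence for $\pp>12$. To our knowledge these were the best conditions available.

We keep from \cite{GMP} the reduction to the expected overlap $L^2$ of two independent paths, and its estimate along antidiagonals. Controlling a quenched variance by two replicas goes back at least to Bolthausen and Sznitman \cite{BS}. Our gain comes from using bounded test functions. A weight, however large, then changes a quenched expectation by at most the probability that its square is visited. As a result only boundedly many weights need to be truncated for each endpoint.

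The energy may also be viewed as a random walk in random scenery. For square integrable i.i.d.\ scenery, Guillotin-Plantard and Poisat \cite{GP} proved a quenched invariance principle for a class of transient walks, including finite variance walks in dimension at least three. Their argument follows the environment seen from one unconditioned walk. Here the paths are bridges, and their law changes with $N$.

Finally, the characteristic function of $F_z$ is a polymer partition function at the imaginary inverse temperature $\ii t/\sqrt m$. The chaos expansion that we use for it is borrowed from the study of polymers at high temperature by Alberts, Khanin and Quastel \cite{AKQ}. In that setting it is known that the linear term gives Gaussian fluctuations at inverse temperatures much smaller than $N^{-1/4}$; see \cite{AKQ}, and \cite{DZ} for heavy tails. Theorem \ref{thm:rate} needs control for all $|t|$ up to order $\sqrt m$, and in high moments. For the latter we use hypercontractivity of multilinear polynomials, in the spirit of \cite{MOO}. Like \cite{GMP}, our results concern typical energies and say nothing about the maximal one.

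Section \ref{sec:general} contains the probabilistic estimates, conditional on bounds for the path. Section \ref{sec:counting} proves those bounds and deduces the results above. Constants $C,c>0$ may change from line to line, and do not depend on the endpoint.

\section{Concentration and quenched limit theorems}\label{sec:general}

In the first three subsections, $\sigma=(a_0,\dots,a_{m-1})$ is any random sequence of distinct squares in a finite set $\Sigma$, independent of $w$. We define $X,F,\Delta,h$ as before, and put
\[
y_a:=\Ps(a\in\sigma),\qquad L^2:=\sum_ay_a^2,\qquad\text{so that}\qquad h=\frac{\langle y,w\rangle}{\sqrt m}.
\]

\subsection{General concentration lemma}

For $\delta>0$ let
\[
\Pi(\delta):=\sum_{a\colon y_a>\delta}\Pw\bigl(|w_a|>\delta\sqrt m\bigr).
\]

\begin{lemma}\label{lem:conc}
Let $f\colon C[0,1]\to[0,1]$ be $1$-Lipschitz for the uniform norm, and let $G(w):=\Es f(X)$. Then $\operatorname{Var}G\le2L^2/m$, and for all $t,\delta>0$,
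\begin{equation}\label{conc}
\Pw\bigl[\,|G-\Ew G|\ge t+\Pi(\delta)\bigr]\le\Pi(\delta)+2\Bigl(\frac{eL^2}{\delta tm}\Bigr)^{t/(2\delta)}.
\end{equation}
\end{lemma}

\begin{proof}
Changing $w_a$ to $w_a'$ leaves $X$ unchanged if $a\notin\sigma$, and otherwise moves it by $|w_a-w_a'|/\sqrt m$. Hence $G$ changes by at most
\begin{equation}\label{influence}
y_a\min\bigl(1,|w_a-w_a'|/\sqrt m\bigr).
\end{equation}
Let $\tilde w_a:=w_a\mathbf{1}_{|w_a|\le\delta\sqrt m}$ if $y_a>\delta$, and $\tilde w_a:=w_a$ otherwise. Since $0\le G\le1$, both $\Pw(G(w)\ne G(\tilde w))$ and $|\Ew G(w)-\Ew G(\tilde w)|$ are at most $\Pi(\delta)$.

Reveal the $\tilde w_a$, $a\in\Sigma$, one at a time, and let $D_a$ be the increments of the Doob martingale of $G(\tilde w)$. Each $D_a$ is a conditional expectation of the change in $G(\tilde w)$ when $\tilde w_a$ is replaced by an independent copy $\tilde w_a'$. By \eqref{influence} this change is at most $\delta$ if $y_a\le\delta$, and at most $2\delta$ if $y_a>\delta$. So $|D_a|\le2\delta$. Also by \eqref{influence}, the conditional variance of $D_a$ given the past is at most
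\[
y_a^2\,\Ew(\tilde w_a-\tilde w_a')^2/m\le2y_a^2/m.
\]
The same computation without truncation gives the bound on $\operatorname{Var}G$.

Freedman's inequality \cite[Theorem 1.6]{Fre} implies that martingale increments bounded by $b$, whose conditional variances sum to at most $V$, satisfy $\mathbb{P}(|\sum D_a|\ge t)\le2(eV/(bt))^{t/b}$. Taking $b=2\delta$ and $V=2L^2/m$ proves \eqref{conc}.
\end{proof}

\subsection{Quenched invariance principle}

Now consider a countable family $(\sigma_z)_{z\in\cE}$ of such random sequences in one environment, with $m_z\to\infty$.

\begin{theorem}\label{thm:general}
If $L_z^2/m_z\to0$, then $\Delta_z\to0$ in probability. If
\begin{equation}\label{general-hyp}
\sum_{z}(L_z^2/m_z)^J<\infty\ \text{ for some }J>0,\qquad\sum_z\Pi_z(\delta)<\infty\ \text{ for all }\delta>0,
\end{equation}
then almost surely $X_z\Rightarrow B$.
\end{theorem}

\begin{proof}
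Since $C[0,1]$ is separable, a countable family of functions $f$ as in Lemma \ref{lem:conc} determines weak convergence. Fix one of them.

Along any deterministic choice of the $\sigma_z$, the weights form a triangular array that satisfies Lindeberg's condition, by \eqref{standing}. The Donsker--Prokhorov theorem \cite{Pro} says that under this condition the polygonal processes \eqref{process} converge in law to $B$. Applying it to the worst choice of $\sigma_z$ for each $z$, we see that $\Ew f(X_z)\to\mathbb{E}f(B)$ uniformly in the path. By Fubini's theorem, $\Ew G_z\to\mathbb{E}f(B)$.

If $L_z^2/m_z\to0$, the variance bound gives $G_z\to\mathbb{E}f(B)$ in probability. Every subsequence then has a further subsequence along which this holds almost surely for the whole countable family. This proves the first claim.

Under \eqref{general-hyp}, fix $t>0$ and take $\delta=t/(2J)$. The right side of \eqref{conc} is summable in $z$, and $\Pi_z(\delta)\to0$. By the Borel--Cantelli lemma, $\limsup|G_z-\Ew G_z|\le t$ almost surely. Letting $t\to0$ along a sequence proves the second claim.
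\end{proof}

\begin{remark}
The general theorem of \cite{GMP} treats any path distribution with $m\asymp N$ and $L=O(N^\lambda)$, $\lambda<1/2$, and assumes $\pp>6/(1-2\lambda)$. At most $L^2/\delta^2$ squares have $y_a>\delta$, so in that situation $\Pi_N(\delta)=O(N^{2\lambda-\pp/2})$. Hence $\pp>2+4\lambda$ suffices.
\end{remark}

\subsection{Expansion of the distribution function}

Write $\|\cdot\|_q$ for the norm in $L^q(\Pw)$, and let
\[
R:=\sup_x|F(x)-\Phi(x)+h\varphi(x)|.
\]

\begin{proposition}\label{prop:expansion}
Assume \eqref{moment} with $\pp>2$. Put $q=\pp$ if $\pp>3$, and $q=2$ otherwise. Suppose that
\begin{equation}\label{overlap}
\sum_{I\subseteq\Sigma,\ |I|=r}\Ps(I\subseteq\sigma)^2\le(\mathsf{A}m/r)^{r/2},\qquad1\le r\le m,
\end{equation}
and, if $\pp>3$, that $\sum_ay_a^{\pp}\le\mathsf{A}$. Then $\|R\|_q\le Cm^{-\nu/2}$, where $C$ depends only on $\pp,\mathsf{K},\mathsf{A}$.
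\end{proposition}

\begin{proof}
We use two moment inequalities for independent centered complex variables $\eta_a$. The first is Rosenthal's inequality \cite[Chapter 2]{Pet},
\[
\Bigl\|\sum_a\eta_a\Bigr\|_q\le C\Bigl(\sum_a\|\eta_a\|_2^2\Bigr)^{1/2}+C\Bigl(\sum_a\|\eta_a\|_q^q\Bigr)^{1/q},
\]
whose last term is not needed when $q=2$. The second is that, for deterministic $c_I$,
\begin{equation}\label{hyper}
\Bigl\|\sum_Ic_I\prod_{a\in I}\eta_a\Bigr\|_q^2\le\sum_I|c_I|^2\prod_{a\in I}\bigl((q-1)\|\eta_a\|_q^2\bigr).
\end{equation}
Indeed, $\|U+V\|_q^2\le\|U\|_q^2+(q-1)\|V\|_q^2$ whenever $q\ge2$ and $\mathbb{E}[V\mid U]=0$, see \cite{RX}. Write the polynomial as $P_0+\eta_bP_1$ with $P_0,P_1$ free of $\eta_b$, and \eqref{hyper} follows by induction on the number of variables.

Let $u=t/\sqrt m$ with $|u|\le u_0$, where $u_0\le1$ is a small constant. Put
\[
\psi_a:=\Ew e^{\ii uw_a},\qquad\eta_a:=e^{\ii uw_a}-\psi_a,\qquad\rho:=e^{-u^2/4}\ge\tfrac12.
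\]
Then $\|\eta_a\|_q\le C|u|$, and Taylor's formula gives $|\psi_a-e^{-u^2/2}|\le C|u|^{2+\nu}$. Hence $|\psi_a|\le\rho$ if $u_0$ is small. By telescoping, for any set $S$ of $m$ or $m-1$ squares,
\begin{equation}\label{telescope}
\Bigl|\prod_{a\in S}\psi_a-e^{-t^2/2}\Bigr|\le Cm|u|^{2+\nu}\rho^{m-2}+u^2\rho^{m-1}\le Cm^{-\nu/2}(t^2+|t|^3)e^{-t^2/4}.
\end{equation}
The characteristic function of $F$ is
\[
\hat F(t)=\Es\prod_{a\in\sigma}(\psi_a+\eta_a)=\sum_Ic_I\prod_{a\in I}\eta_a,\qquad
c_I:=\Es\Bigl[\mathbf{1}_{I\subseteq\sigma}\prod_{a\in\sigma\setminus I}\psi_a\Bigr].
\]
With $\zeta_a:=\eta_a-\ii uw_a$ we therefore have
\begin{align}
\hat F(t)-(1+\ii th)e^{-t^2/2}
&=\bigl(c_\varnothing-e^{-t^2/2}\bigr)+\sum_a\bigl(c_{\{a\}}-y_ae^{-t^2/2}\bigr)\eta_a\label{t1}\\
&\quad+e^{-t^2/2}\sum_ay_a\zeta_a\label{t2}\\
&\quad+\sum_{|I|\ge2}c_I\prod_{a\in I}\eta_a.\label{t3}
\end{align}
We show that each line has $L^q$ norm at most $C\omega(t)$, where $\omega(t):=m^{-\nu/2}|t|e^{-t^2/10}$. Note that $L\le Cm^{1/4}$, by \eqref{overlap} with $r=1$.

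The first term of \eqref{t1} is bounded by the right side of \eqref{telescope}. The coefficient of $\eta_a$ is at most $y_a$ times that bound. By \eqref{hyper}, the norm of the sum is at most $CL|u|\le C|t|$ times the same bound. Both are at most $C\omega(t)$.

In \eqref{t2}, $\zeta_a$ is the centering of $e^{\ii uw_a}-1-\ii uw_a$, whose modulus is at most $2\min(|uw_a|,|uw_a|^2)$. Thus $\|\zeta_a\|_2\le C|u|^{1+\nu/2}$ and $\|\zeta_a\|_q\le C|u|$. Rosenthal's inequality gives
\[
\Bigl\|\sum_ay_a\zeta_a\Bigr\|_q\le C|t|^{1+\nu/2}m^{-(1+\nu)/4}+C\mathbf{1}_{\pp>3}\,|t|m^{-1/2}.
\]
Since $\nu\le1$, both powers of $m$ are at most $m^{-\nu/2}$, as required.

In \eqref{t3} we have $|c_I|\le\rho^{m-|I|}\Ps(I\subseteq\sigma)$. By \eqref{hyper} and \eqref{overlap}, the squared norm is at most
\[
e^{-t^2/2}\sum_{r\ge2}\frac{x^r}{r^{r/2}}\le e^{-t^2/2}x^2\sum_{s\ge0}\frac{x^s}{\sqrt{s!}}\le\sqrt2\,x^2e^{x^2-t^2/2},\qquad x:=\frac{C_1t^2}{\sqrt m}.
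\]
Here $C_1$ does not depend on $u_0$, and the last step is the Cauchy--Schwarz inequality. If $u_0\le1/(2C_1)$, then $x^2=C_1^2u^2t^2\le t^2/4$. So the norm of \eqref{t3} is at most $Cm^{-1/2}t^2e^{-t^2/8}\le C\omega(t)$.

The function $\Phi-h\varphi$ has Fourier--Stieltjes transform $(1+\ii th)e^{-t^2/2}$, and its derivative is bounded by $1+|h|$. Esseen's smoothing inequality \cite[Chapter 5]{Pet} gives, for every $T>0$,
\[
R\le C\int_{-T}^T\frac{|\hat F(t)-(1+\ii th)e^{-t^2/2}|}{|t|}\,dt+\frac{C(1+|h|)}{T}.
\]
Take $T=u_0\sqrt m$. Since $\|h\|_q\le CL/\sqrt m\le C$ by \eqref{hyper}, Minkowski's inequality completes the proof.
\end{proof}

\subsection{The last square}

All our negative results come from the next lemma, whose proof is a form of the classical Feller--Chung argument. Here $\sigma$ is again an up-right path to $z$.

\begin{lemma}\label{lem:last}
Let $\cE$ be an infinite set of endpoints, and let $\varepsilon_z\in(0,1]$. Suppose that $\varepsilon_z\sqrt{m_z}\to\infty$, that $\Delta_z/\varepsilon_z\to0$ in probability, and that $\sum_{z\in\cE}\Pw(|w_z|>\varepsilon_z\sqrt{m_z})=\infty$. Then almost surely $\Delta_z\ge\varepsilon_z/4$ for infinitely many $z\in\cE$.
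\end{lemma}

\begin{proof}
Enumerate $\cE$ so that $m_z$ is nondecreasing. Let $\Delta_z'$ be the value of $\Delta_z$ when $w_z$ is replaced by $0$, and set
\[
A_z:=\{|w_z|>\varepsilon_z\sqrt{m_z}\},\qquad A_z':=\{\Delta_z'\le\varepsilon_z/12\}.
\]
Every path contains $z$, so this replacement translates $F_z$ by $w_z/\sqrt{m_z}$. Hence $|\Delta_z'-\Delta_z|\le|w_z|/\sqrt{m_z}$, and $\Pw(A_z')\to1$. On $A_z\cap A_z'$,
\[
\Delta_z\ge2\Phi(\varepsilon_z/2)-1-\varepsilon_z/12\ge\varepsilon_z/4.
\]
The event $A_z'$ depends only on antidiagonals before that of $z$. It is therefore independent of the family consisting of $A_z$ and all later events $A_{z'}$. For a finite $S\subset\cE$, splitting according to the last $z\in S$ for which $A_z$ occurs gives
\[
\Pw\Bigl(\bigcup_{z\in S}A_z\cap A_z'\Bigr)\ge\min_{z\in S}\Pw(A_z')\cdot\Pw\Bigl(\bigcup_{z\in S}A_z\Bigr).
\]
Let $S$ increase to a tail of $\cE$. The last factor tends to $1$, because the $A_z$ are independent and their probabilities have infinite sum. Moving the tail to infinity shows that almost surely $A_z\cap A_z'$ occurs infinitely often.
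\end{proof}

\section{Path counting}\label{sec:counting}

\subsection{All paths -- proofs of Theorems \ref{thm:main} and \ref{thm:cone}}

Let $n:=m-1$ be the number of steps, and let $\theta:=(M-1)/n$ be the proportion of horizontal ones. For large $z\in\mathcal{C}_\Lambda$, the number $\theta$ stays bounded away from $0$ and $1$. The square $a_k$ lies on the $k$th antidiagonal $\{i+j=k+2\}$. Put
\[
\mathscr{M}_k:=\max_a\Ps(a_k=a),\qquad\ell_k:=\min(k,n-k).
\]
The first bound below is essentially in \cite{GMP}; compare also \cite[Appendix A]{AKQ}.

\begin{lemma}\label{lem:count}
Let $\theta\in[\theta_0,1-\theta_0]$ with $\theta_0>0$. Then $\mathscr{M}_k\le C(1+\ell_k)^{-1/2}$, and \eqref{overlap} holds. Moreover, for $\delta>0$ and $q>3$,
\begin{equation}\label{counts}
L^2\le C\sqrt m,\qquad\#\{a\colon y_a>\delta\}\le C\delta^{-3},\qquad\sum_ay_a^q\le C_q.
\end{equation}
The constants depend only on $\theta_0$ and, in the last bound, on $q$.
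\end{lemma}

\begin{proof}
The uniform path is a walk with independent steps, each horizontal with probability $\theta$, conditioned to make $n\theta$ horizontal steps. By Stirling's formula, this condition has probability at least $cm^{-1/2}$, and every atom of the binomial law with parameters $g,\theta$ is at most $C(1+g)^{-1/2}$.

Let $0\le k_1<\dots<k_r\le n$, and let $g_0=k_1$, $g_1=k_2-k_1$, \dots, $g_r=n-k_r$ be the gaps. Then every atom of the law of $(a_{k_1},\dots,a_{k_r})$ is at most
\begin{equation}\label{atom}
C^r\sqrt m\prod_{s=0}^r(1+g_s)^{-1/2}.
\end{equation}
The case $r=1$ is the bound on $\mathscr{M}_k$.

The atoms of a law sum to $1$, so the sum of their squares is at most the largest atom. Hence the left side of \eqref{overlap} is at most the sum of \eqref{atom} over $g_0+\dots+g_r=n$. One gap satisfies $1+g_s\ge m/(r+1)$, and it is determined by the others. Removing it, and inserting the factor $\exp(r-\frac rm\sum g_s)\ge1$, we obtain the bound
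\[
C^r(r+1)^{3/2}e^r\Bigl(\sum_{g\ge0}\frac{e^{-rg/m}}{\sqrt{1+g}}\Bigr)^r\le C^r(r+1)^{3/2}e^r\bigl(3\sqrt{m/r}\,\bigr)^r.
\]
This proves \eqref{overlap}, and with it the first bound in \eqref{counts}.

The $y_a$ sum to $1$ on each antidiagonal, so at most $1/\delta$ of them exceed $\delta$ there. Only $C\delta^{-2}$ antidiagonals can have $\mathscr{M}_k>\delta$. This gives the second bound. For the third, $\sum_ay_a^q\le\sum_k\mathscr{M}_k^{q-1}$ and $(q-1)/2>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
By \eqref{counts},
\[
L_z^2/m_z\le Cm_z^{-1/2},\qquad\Pi_z(\delta)\le C\delta^{-3}\tau(\delta\sqrt{m_z}).
\]
There are at most $m$ endpoints with $m_z=m$, so the first condition in \eqref{general-hyp} holds with $J=5$. Theorem \ref{thm:general} now gives convergence in probability and part (a). Part (b) is Lemma \ref{lem:last} with $\varepsilon_z=\min(\varepsilon,1)$.

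For large $m$ the whole cone has between $cm$ and $m$ endpoints with $m_z=m$. The last claim follows, since $\sum_mm\,\Pw(w_a^2>\varepsilon^2m)$ is finite exactly when $\Ew w_a^4$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\tau$ is nonincreasing and $m_N\asymp N$, the hypothesis gives $\sum_N\tau(\varepsilon\sqrt{m_N})<\infty$ for all $\varepsilon>0$. So Theorem \ref{thm:cone}(a) applies. Under \eqref{moment} we have $\tau(x)\le\min(1,\mathsf{K}x^{-\pp})$, and for identically distributed weights $\int_0^\infty x\tau(x)\,dx=1/2$.

For the converse, let $\psi$ be the characteristic function of the weights. Averaging over the environment gives $\psi(t/\sqrt m)^m\to e^{-t^2/2}$ along $m=m_N$. For independent copies $w_a,w_a'$ it follows that
\[
m\,\Ew\Bigl(1-\cos\frac{w_a-w_a'}{\sqrt m}\Bigr)=m\bigl(1-|\psi(1/\sqrt m)|^2\bigr)\longrightarrow1.
\]
By Fatou's lemma $\Ew(w_a-w_a')^2\le2$, so the variance is finite. The law of large numbers then forces mean $0$, and the classical central limit theorem forces variance $1$.
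\end{proof}

\subsection{Constrained paths -- proof of Corollary \ref{cor:constrained}}

It suffices to find a set $S_N$ of bounded cardinality such that
\begin{equation}\label{pinned}
\mathscr{M}_k\le C\bigl(1+\operatorname{dist}(k,S_N)\bigr)^{-1/2}.
\end{equation}
Indeed, this gives $L^2\le\sum_k\mathscr{M}_k\le C\sqrt N$ and $\#\{a\colon y_a>\delta\}\le C\delta^{-3}$. Then \eqref{general-hyp} follows as before.

In case (a), $\sigma$ is a concatenation of $\ell+1$ uniform paths in rectangles of bounded aspect ratio. So \eqref{pinned} follows from Lemma \ref{lem:count}.

In case (b), the hole is $\{x_0+1,\dots,N-x_0-1\}^2$, where $x_0\sim(1-\beta)N/2$. Let $(x,N-x)$ be the square at which a path meets the line $i+j=N$. By monotonicity, the path avoids the hole if and only if $\min(x,N-x)\le x_0$. The number of paths through $(x,N-x)$ is
\[
W(x)=\binom{N-2}{x-1}\binom Nx=W(N-x),
\]
and for large $N$,
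\[
\frac{W(x+1)}{W(x)}=\frac{(N-1-x)(N-x)}{x(x+1)}\ge1+c,\qquad1\le x<x_0.
\]
Hence $\min(x,N-x)\ge x_0/2$ outside an event of $\Ps$-probability at most $Ce^{-cN}$. Given such an $x$, the path consists of two uniform paths in rectangles of bounded aspect ratio. Lemma \ref{lem:count} gives \eqref{pinned} with $S_N=\{0,N-2,2N-2\}$. \qed

\subsection{The quenched mean -- proof of Theorem \ref{thm:rate}}

Let $y^N$ be the vector of visiting probabilities for the endpoint $z_N$, extended by zero to the quadrant. Write $|\cdot|_q$ for the $\ell^q$ norm.

\begin{lemma}\label{lem:variance}
We have $L_N^2/m_N\sim\kappa^2N^{-1/2}$. Moreover, $|y^N-y^{N'}|_2^2\le C\sqrt{N'-N}$ for all large $N<N'$.
\end{lemma}

\begin{proof}
The number of horizontal steps among the first $k$ is hypergeometric, with mean $k\theta$ and variance
\[
s_k^2=\theta(1-\theta)\frac{k(n-k)}{n-1}\asymp\ell_k.
\]
Let $\chi_k$ be its characteristic function, and let $\gamma_k(t):=e^{\ii k\theta t-s_k^2t^2/2}$. Set both to zero for $k>n$. For a sequence $f=(f_k)$ of functions write
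\[
[f]^2:=\sum_k\frac1{2\pi}\int_{-\pi}^\pi|f_k(t)|^2\,dt.
\]
Let primes refer to $N'$. By Parseval's identity, $L_N=[\chi]$ and $|y^N-y^{N'}|_2=[\chi-\chi']$.

A hypergeometric variable has the law of a sum of independent Bernoulli variables \cite{VM,Pit}. For $|t|\le\pi$, the characteristic function of a centered Bernoulli variable of variance $v$ has modulus at most $e^{-2vt^2/\pi^2}$, and differs from $e^{-vt^2/2}$ by at most $Cv|t|^3$. Telescoping gives $|\chi_k(t)-\gamma_k(t)|\le Cs_k^2|t|^3e^{-2s_k^2t^2/\pi^2}$. Therefore
\begin{equation}\label{local}
[\chi-\gamma]^2\le C\sum_{k=0}^n(1+s_k)^{-3}\le C.
\end{equation}
Extending the Gaussian integrals to the real line costs $O(1)$ in total, so
\[
[\gamma]^2=\sum_{k=1}^{n-1}\frac1{2\sqrt\pi\,s_k}+O(1)\sim\frac{\sqrt{\pi n}}{2\sqrt{\theta(1-\theta)}}.
\]
Here we used $\sum_k(k(n-k))^{-1/2}\to\pi$. Since $\theta=\xi/(1+\xi)+O(1/N)$ and $n\sim(1+\xi)N$, the first claim follows.

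Let $d:=N'-N$, so that $0<n'-n\le Cd$. For $k\le n$ we have $k|\theta-\theta'|\le C$ and $|s_k^2-(s_k')^2|\le Cd$, and both variances are at least $c\ell_k$. Thus
\[
|\gamma_k(t)-\gamma_k'(t)|\le C(|t|+dt^2)e^{-c\ell_kt^2}.
\]
The indices $k\le n$ with $\ell_k\ge d$ contribute to $[\gamma-\gamma']^2$ at most
\[
C\sum_{\ell\ge d}\bigl(\ell^{-3/2}+d^2\ell^{-5/2}\bigr)\le C\sqrt d.
\]
There are at most $Cd$ other indices $k\le n'$. For these we use $\int_{-\pi}^\pi|\gamma_k|^2\le C(1+\ell_k)^{-1/2}$ and its analogue for $\gamma_k'$. They also contribute at most $C\sqrt d$. Together with \eqref{local}, this proves the second claim.
\end{proof}

Put $H_N:=\langle y^N,w\rangle=\sqrt{m_N}\,h_N$ and $b_N:=L_N\sqrt{2\log\log N}$. Note that $L_N\asymp N^{1/4}$.

\begin{lemma}\label{lem:lil}
If \eqref{moment} holds with $\pp>4$, then almost surely $\limsup_N|H_N|/b_N=1$.
\end{lemma}

\begin{proof}
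Let $v$ be a finitely supported deterministic vector. The Fuk--Nagaev inequality \cite[Corollary 1.8]{Nag} gives
\begin{equation}\label{FN}
\Pw(|\langle v,w\rangle|>x)\le C|v|_{\pp}^{\pp}\,x^{-\pp}+2\exp(-cx^2/|v|_2^2).
\end{equation}
If $|v|_\infty\le1$, the Berry--Esseen theorem \cite[Chapter 5]{Pet} gives
\begin{equation}\label{BE}
\sup_x\bigl|\Pw(\langle v,w\rangle\le x|v|_2)-\Phi(x)\bigr|\le C/|v|_2.
\end{equation}
All vectors below have $|v|_{\pp}\le C$, by \eqref{counts}. Fix $\varepsilon\in(0,1/4)$.

\emph{Upper bound.} For $0\le r\le j$ let $\Gamma_{j,r}:=\{2^j+i2^{j-r}\colon0\le i\le2^r\}$. Fix a large integer $r_0$. By \eqref{BE}, for $N\in\Gamma_{j,r_0}$,
\[
\Pw\bigl(|H_N|>(1+\varepsilon)b_N\bigr)\le Cj^{-(1+\varepsilon)^2}+C2^{-j/4}.
\]
So almost surely $|H_N|\le(1+\varepsilon)b_N$ on $\Gamma_{j,r_0}$ for all large $j$.

If $N,N'$ are neighbors in $\Gamma_{j,r}$, then \eqref{FN} and Lemma \ref{lem:variance} give
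\[
\Pw\bigl(|H_N-H_{N'}|>r^{-2}2^{j/4}\sqrt{\log j}\,\bigr)\le Cr^{2\pp}2^{-j\pp/4}+2\exp\bigl(-c\,2^{r/2}r^{-4}\log j\bigr).
\]
For $r_0$ large and $r>r_0$, the last term is at most $2j^{-2-2r}$. Summing over the $2^r$ pairs of neighbors and over $r_0<r\le j$ gives at most
\[
Cj^{2\pp}2^{-j(\pp/4-1)}+2j^{-2}.
\]
This is summable in $j$, because $\pp>4$. So almost surely none of these events occurs for large $j$.

Given $N\in[2^j,2^{j+1})$, let $N^{(r)}$ be the largest point of $\Gamma_{j,r}$ not exceeding $N$. Then $N^{(j)}=N$, and $N^{(r)},N^{(r-1)}$ are equal or are neighbors in $\Gamma_{j,r}$. Hence, for large $j$,
\[
|H_N|\le(1+\varepsilon)b_{N^{(r_0)}}+r_0^{-1}2^{j/4}\sqrt{\log j}\le\bigl(1+\varepsilon+o(1)+C/r_0\bigr)b_N.
\]
Now let $r_0\to\infty$ and $\varepsilon\to0$.

\emph{Lower bound.} Let $N_j:=Q^j$ for a large integer $Q$. Write $H_{N_j}=U_j+V_j$, where $V_j$ collects the antidiagonals up to that of the endpoint $z_{N_{j-1}}$. The $U_j$ involve disjoint sets of squares, so they are independent. The bound on $\mathscr{M}_k$ gives
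\[
\operatorname{Var}V_j\le C\sqrt{N_{j-1}}\le CQ^{-1/2}L_{N_j}^2.
\]
If $Q$ is large, \eqref{FN} shows that $\sum_j\Pw(|V_j|>\varepsilon b_{N_j})<\infty$. Also $\operatorname{Var}U_j\ge(1-\varepsilon)^2L_{N_j}^2$, so by \eqref{BE}, for large $j$,
\[
\Pw\bigl(U_j>(1-\varepsilon)^2b_{N_j}\bigr)\ge1-\Phi\bigl((1-\varepsilon)\sqrt{2\log\log N_j}\,\bigr)-CN_j^{-1/4}\ge1/j.
\]
By the two Borel--Cantelli lemmas, $\limsup H_N/b_N\ge(1-\varepsilon)^2-\varepsilon$ almost surely. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lem:count}, Proposition \ref{prop:expansion} applies, and gives the estimate in (a). Since $\sum_ay_a^{2+\nu}/L_N^{2+\nu}\le L_N^{-\nu}\to0$, Lyapunov's theorem shows that $H_N/L_N\to Z$ in distribution. Lemma \ref{lem:variance} completes the proof of (a).

As $\max\varphi=1/\sqrt{2\pi}$, we have
\begin{equation}\label{compare}
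\bigl|\Delta_N-|h_N|/\sqrt{2\pi}\bigr|\le R_N.
\end{equation}
If $\pp>5/2$, then $\nu>1/2$, so $N^{1/4}\,\Ew R_N\to0$. The variables $N^{1/4}h_N$ are bounded in $L^2$, so $N^{1/4}\,\Ew|h_N|\to\kappa\sqrt{2/\pi}$. This proves (b).

If $\pp>4$, then $\|R_N\|_{\pp}\le CN^{-1/2}$, so $\Pw(R_N>N^{-1/4})\le CN^{-\pp/4}$. This is summable, and hence almost surely $R_N\le N^{-1/4}$ for large $N$. By \eqref{compare} and Lemmas \ref{lem:variance} and \ref{lem:lil}, the upper limit in (c) equals $\sqrt2\,\kappa/\sqrt{2\pi}=\kappa/\sqrt\pi$, which is the stated constant.
\end{proof}

\subsection{Sharpness -- proof of Remark \ref{rmk:sharp}}\label{sub:examples}

Take symmetric weights, equal to $\pm1$ except at the squares $z_N$ with $N$ large. There let $|w_{z_N}|=x_N$ with probability $\alpha_N$, and otherwise let $|w_{z_N}|$ be the constant in $[0,1]$ that makes the variance $1$.

First choose $x_N=\sqrt{m_N}$ and $\alpha_N=1/(m_N\log m_N)$. Then \eqref{standing} holds, since $\alpha_Nx_N^2\to0$. As $\sum\alpha_N=\infty$, Theorem \ref{thm:cone}(b) shows that almost surely $\Delta_N$ does not tend to $0$.

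Next choose $x_N=N^{1/4}\log\log N$ and $\alpha_N=x_N^{-4}$. Then \eqref{moment} holds with $\pp=4$ and $\mathsf{K}=2$, and again $\sum\alpha_N=\infty$. By Theorem \ref{thm:rate}(b), Lemma \ref{lem:last} applies with $\varepsilon_N=x_N/(2\sqrt{m_N})$. Thus the upper limit in Theorem \ref{thm:rate}(c) is almost surely infinite. \qed

\end{document}
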